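\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{props}[thm]{Properties}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Nm{\operatorname{N}}
\newcommand\tp[1]{\,{}^t\!{#1}}
\newcommand\size[1]{\langle #1\rangle}
\newcommand\leg[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}

\title{Closing continued fractions in a prescribed real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closing lemma inside every real quadratic field $K$. Any finite sequence of partial quotients becomes the period of an element of $K$ after three more are appended, unless the parity of its length forbids it. The number three is optimal in every field. It follows that the periodic orbits of the Gauss map lying in $K$ are dense among all invariant probability measures, and that weighted closed geodesics with field $K$ approximate every invariant probability measure of the geodesic flow. This settles the Gauss-map form and the weighted form of a problem of Guan, Wu and Wu. We also give a Diophantine obstruction to removing the weights by a short closing.
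\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A periodic continued fraction generates a real quadratic field, and changing one partial quotient usually changes that field completely. Nevertheless, the same beginning can be steered into different fields by a few more partial quotients:
\[
[\overline{1,2,2,\mathbf{1,2,99}}]\in\Q[\sqrt3],\quad
[\overline{1,2,2,\mathbf{2,1,12}}]\in\Q[\sqrt5],\quad
[\overline{1,2,2,\mathbf{2,4,12}}]\in\Q[\sqrt6].
\]
How many are needed when the beginning is long and arbitrary? Does belonging to a given field restrict the statistics of a period?

Wilson \cite{Wi}, McMullen \cite{McM} and Mercat \cite{Mer} found, in every real quadratic field, infinite families of periods with uniformly bounded partial quotients. These periods repeat blocks chosen to suit the field. Aka and Shapira \cite{AS} found periods in every field that approach the Gauss--Kuzmin statistics. In this article the field and the block are both given in advance. We show that three further partial quotients are enough.

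\subsection{Continued fractions}

A \emph{word} is a finite sequence $W=(a_1,\dots,a_n)$ of positive integers, called its letters. Its length is $|W|=n$ and its mirror image is $\tp W$. For $n\geq1$, we write $[\overline W]$ for the purely periodic continued fraction with period $W$. Throughout, $K$ is a real quadratic field.

\begin{define}
A nonempty word $W$ is a \emph{$K$-period} if $[\overline W]\in K$.
\end{define}

A $K$-period of odd length can exist only if $K$ has a unit of norm $-1$. Our main result says that this is the only obstruction to closing a word with three letters.

\begin{thm}\label{main}
Let $W$ be a nonempty word. Suppose that $|W|$ is odd, or that $K$ has a unit of norm $-1$. Then there are infinitely many triples of positive integers $(x,y,z)$ such that
\[
[\overline{W,x,y,z}]\in K .
\]
\end{thm}

In the remaining case one first appends any letter, for instance $1$. The number three cannot be lowered in any field.

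\begin{thm}\label{sharp}
For every $K$, there are infinitely many words of odd length that cannot be made into a $K$-period by appending zero, one or two letters.
\end{thm}

The central problem of the subject is the following one (see \cite{McM,Mer}).

\begin{conj}[McMullen]\label{conj}
Every real quadratic field contains infinitely many periodic continued fractions with partial quotients in $\{1,2\}$.
\end{conj}

McMullen also asked whether bounded $K$-periods are exponentially numerous, a property known as arithmetic chaos (see \cite{Ko}). Mercat proved Conjecture~\ref{conj} for infinitely many fields, and Kadyrov, Kazin, Orynbassar and Shynarbek \cite{KKOS} made this quantitative. Mercat also showed that Zaremba's conjecture implies the statement with $2$ replaced by an absolute constant. Proofs of Zaremba's conjecture with a very large constant have been announced by Shkredov \cite{Sh} for primes and by Zhang \cite{Zh} in general. We do not use them.

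Theorem~\ref{main} shows that, apart from three letters per period, every field sees the whole shift on $\{1,2\}$.

\begin{cor}
For every $K$ and every odd $n$, each of the $2^n$ words in $\{1,2\}^n$ is the beginning of a $K$-period of length $n+3$.
\end{cor}

If we settle for half of the entropy, one exceptional letter suffices. This is a short consequence of a trace identity of Mercat.

\begin{prop}\label{one}
For every $K$ and every odd $n$, there are $2^n$ different words in $\{1,2\}^{2n+7}$ each of which becomes a $K$-period when one suitable letter is inserted.
\end{prop}

We now turn to statistics. Let $X$ be the space of unimodular lattices in $\R^2$, with the flow $g_t=\operatorname{diag}(e^{-t/2},e^{t/2})$. This is the geodesic flow of the modular surface, and each closed orbit has an associated real quadratic field. By a theorem of Sigmund, extended to noncompact spaces by Coud\`ene and Schapira \cite{CS}, periodic measures are dense among invariant probability measures. Guan, Wu and Wu \cite{GWW} proved that this remains true when the fields are restricted to a suitable, arbitrarily sparse, infinite set. They asked about a single field.

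\begin{quest}[Guan--Wu--Wu]\label{q}
Is every invariant probability measure on $X$ a limit of periodic probability measures with field $K$?
\end{quest}

They point out that no periodic measure of one field is known to be, or not to be, a limit of periodic measures of another. We obtain a complete answer for the Gauss map, and for the flow once the orbits may carry weights.

\begin{thm}\label{dense}
Let $K$ be any real quadratic field.
\begin{enumerate}
\item Every probability measure on $(0,1)\setminus\Q$ invariant under the Gauss map is a weak limit of uniform probability measures on periodic orbits contained in $K$.
\item For every $g_t$-invariant probability measure $\mu$ on $X$, there are closed orbits $\gamma_k$ with field $K$ and constants $c_k>0$ such that
\[
c_k\int_{\gamma_k}f\,dt\longrightarrow\int_X f\,d\mu\qquad\text{for all }f\in C_c(X).
\]
\end{enumerate}
\end{thm}

\begin{cor}
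If $f\in C_c(X)$ has integral zero over every closed orbit with field $K$, then it has integral zero over every closed orbit.
\end{cor}

The weights in (2) cannot be avoided by choosing a better tail. Write $\size W$ for the continuant of $W$, that is, the numerator of $[a_1,\dots,a_n]$, with $\size\emptyset=1$. The orbit segment coded by $W$ has length about $2\log\size W$.

\begin{thm}\label{obstruction}
Let $P$ be a nonempty word that is not a $K$-period. Let $k\geq1$ and $\theta>0$. Only finitely many $K$-periods can be written
\[
V=P^{m_1}E_1\cdots P^{m_k}E_k\qquad\text{with}\qquad
\size{E_1}\cdots\size{E_k}\leq\size V^{\,2^{-k}-\theta}.
\]
\end{thm}

For $k=1$, any tail that closes $P^m$ in $K$ therefore takes up at least half of the closed orbit, asymptotically. If Question~\ref{q} has a positive answer for the measure of $P$, the approximating orbits must leave the orbit of $P$ an unbounded number of times.

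These results fall short of Conjecture~\ref{conj}, because the exceptional letters are unbounded. They also leave Question~\ref{q} open in its original normalization.

The proof of Theorem~\ref{main} uses Dirichlet's theorem to move a row of a matrix to a pair of prime powers. This idea comes from work on division chains and bounded generation \cite{CW,CK,MRS}. It is classical that certain prescribed palindromes can be closed when the field is allowed to vary; see \cite{Fr}.

\medskip
The article is arranged as follows. Section~\ref{s2} translates the problem into matrices. Section~\ref{s3} proves Theorem~\ref{main}, and Section~\ref{s4} shows why fewer letters fail. Section~\ref{s5} proves Proposition~\ref{one}, and Section~\ref{s6} gives examples. Theorems~\ref{dense} and~\ref{obstruction} are proved in Sections~\ref{s7} and~\ref{s8}.

\section{Matrices of words}\label{s2}

\subsection{Notation}

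\begin{itemize}
\item $\Delta$ is the discriminant of $K$, $\chi$ is its quadratic character, and $\varepsilon>1$ is its fundamental unit. The conjugate of $\eta\in K$ is $\eta'$. Since $K$ is real, $\chi(-1)=1$.
\item We put $T_s=\begin{pmatrix}s&1\\1&0\end{pmatrix}$ and $T_W=T_{a_1}\cdots T_{a_n}$.
\end{itemize}

\begin{props}\label{props}\leavevmode
\begin{enumerate}
\item We have $\det T_W=(-1)^{|W|}$ and $T_{\tp W}=\tp{T_W}$. The entries of $T_W$ are nonnegative, and the top left entry $\size W$ is the largest.
\item For coprime integers $a>b\geq1$, there is a word of odd length whose matrix has first row $(a,b)$.
\item A nonempty word $W$ is a $K$-period if and only if some unit $\eta>1$ of $K$ satisfies $\Tr\eta=\Tr T_W$ and $\Nm\eta=\det T_W$.
\end{enumerate}
\end{props}

\begin{proof}
Item (1) follows by induction. For (2), one of the two continued fraction expansions of $a/b$ has odd length. Its matrix has first column $(a,b)$, so its mirror image will do.

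For (3), let $\xi=[\overline W]$ and let $(a,b)$ be the first row of $T_W$. The vector $(\xi,1)$ is an eigenvector of $T_W$ with eigenvalue $\eta=a+b/\xi>1$. This eigenvalue is a unit, and it generates the same field as $\xi$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

We reduce the theorem to three congruences, each of which supplies the modulus for the next.

\begin{prop}\label{cong}
Let $a,b$ be coprime positive integers, and let $e=\pm1$ be the norm of a unit of $K$. There are integers $m>b$ and $A>a$, and a unit $\eta>1$ of norm $e$, such that
\begin{equation}\label{three}
m\equiv b \pmod a,\qquad A\equiv a\pmod m,\qquad \Tr\eta\equiv m+e\,m^{-1}\pmod A .
\end{equation}
\end{prop}

The first two congruences imply that $m$ is invertible modulo $A$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(a,b)$ be the first row of $T_W$, and put $e=(-1)^{|W|+3}$. By hypothesis $e$ is the norm of a unit. Take $m,A,\eta$ as in Proposition~\ref{cong}, and define positive integers $x,y$ by $m=ax+b$ and $A=my+a$. Then
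\[
T_WT_xT_y=\begin{pmatrix}A&m\\ C&D\end{pmatrix},\qquad AD-mC=-e .
\]
Hence $C\equiv e\,m^{-1}\pmod A$, and so $\Tr\eta\equiv m+C\pmod A$.

Multiplying $\eta$ by an even power of $\varepsilon$ that is congruent to $1$ modulo $A$ preserves this congruence and the norm. We thus obtain infinitely many $\eta$ for which $z=(\Tr\eta-m-C)/A$ is a positive integer. For each of them, $T_WT_xT_yT_z$ has determinant $e$ and trace $Az+m+C=\Tr\eta$. Property~\ref{props}(3) completes the proof.
\end{proof}

The last congruence in \eqref{three} asks, in essence, that $m$ be a power of $\varepsilon$ modulo $A$. If $A$ were a prime chosen after $m$, this would be a problem like Artin's conjecture on primitive roots. We avoid it by taking $m=\ell^i$ and, up to one extra factor, $A=p^j$. The two primes are chosen before the two exponents.

\begin{lemma}\label{padic}
Let $Q$ be an even positive integer. Let $p$ be an odd prime such that no odd prime factor of $Q$ divides $p(p-1)$. Let $u,\ell\in\Z_p^\times$, with $u$ of infinite order. Assume that either
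\begin{enumerate}
\item $u$ is not a square, or
\item $p\equiv3\pmod4$ and $\ell$ is a square.
\end{enumerate}
Then there is a positive integer $i\equiv1\pmod Q$ such that $\ell^i$ is a power of $u$ modulo $p^j$ for every $j$.
\end{lemma}

\begin{proof}
The group $\Z_p^\times\simeq\Z/(p-1)\Z\times\Z_p$ is procyclic. The closed subgroup $H$ generated by $u$ is infinite, so it has finite index $2^vh$ with $h$ odd. It consists of the $2^vh$-th powers. Every prime factor of $h$ divides $p(p-1)$, so $h$ is prime to $Q$. Choose $i\equiv1\pmod Q$ divisible by $h$.

In case (1) we have $v=0$. In case (2) we have $v\leq1$, and $\ell$ is a square. In both cases $\ell^i\in H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cong}]
We first describe what the three cases below have in common. We will choose:
\begin{itemize}
\item an even multiple $Q$ of $\varphi(a)$;
\item an odd prime $\ell>b$ with $\ell\equiv b\pmod a$;
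\item a prime $p\neq\ell$ that splits in $K$, and an embedding $K\subset\Q_p$, such that Lemma~\ref{padic} applies to $u=\varepsilon$ and $\ell$.
\end{itemize}
Put $m=\ell^i$, with $i$ given by the lemma. Then $i$ is odd, $m>b$, and $m\equiv b\pmod a$. For every $j$ there is $n>0$ with $\varepsilon^n\equiv m\pmod{p^j}$, and then
\begin{equation}\label{tr}
\Tr\varepsilon^n=\varepsilon^n+\Nm(\varepsilon)^n\varepsilon^{-n}\equiv m+\Nm(\varepsilon)^n\,m^{-1}\pmod{p^j}.
\end{equation}
It remains to arrange that $A\equiv a\pmod m$ and that the norm is $e$. Recall that a primitive root modulo $\ell^2$ is a primitive root modulo every power of $\ell$. All the primes below exist by Dirichlet's theorem.

\medskip
\emph{First case: $\Nm\varepsilon=1$.} Here $e=1$. Put $Q=2\varphi(a)$ and $t=\Tr\varepsilon$. We have
\begin{equation}\label{sq}
(\varepsilon+1)^2=(t+2)\,\varepsilon .
\end{equation}
The fundamental unit is not a square in $K$, so neither is $t+2$. Thus $\Q[\sqrt{t+2}]$ is a real quadratic field different from $K$. Let $\psi$ be its character and $\Delta_1$ its discriminant, and put $R=3Q\Delta\Delta_1$.

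Choose $w\in(\Z/R\Z)^\times$ with $\chi(w)=1$ and $\psi(w)=-1$. Both characters are even, so after a change of sign we may assume $w\equiv2\pmod3$. For each prime $r\geq5$ dividing $Q$ with $w\equiv1\pmod r$, multiply the $r$-primary component of $w$ by $4$. This multiplies $w$ by a square, so it changes neither $\chi(w)$ nor $\psi(w)$. Now $w\not\equiv1\pmod r$ for every odd prime $r\mid Q$.

Choose $\ell$ not dividing $R$. Then choose a prime $p>t+2$ with $p\equiv w\pmod R$ that is a primitive root modulo $\ell^2$. It splits in $K$. By \eqref{sq} and $\psi(p)=-1$, the unit $\varepsilon$ is not a square in $\Q_p$. So Lemma~\ref{padic}(1) applies.

Since $p$ is a primitive root modulo $m$, some power $A=p^j>a$ is congruent to $a$ modulo $m$. Now \eqref{tr} gives the last congruence in \eqref{three}.

\medskip
\emph{Second case: $\Nm\varepsilon=-1$ and $e=-1$.} Put $Q=4\varphi(a)$ and choose $\ell$ not dividing $Q\Delta$. Choose a prime $p\equiv-1\pmod{Q\Delta}$ that is a primitive root modulo $\ell^2$. Then $p$ splits in $K$, $p\equiv3\pmod4$, and no odd prime factor of $Q$ divides $p(p-1)$.

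The product $\varepsilon\varepsilon'=-1$ is not a square modulo $p$. So $\varepsilon$ is a square in exactly one of the two embeddings $K\subset\Q_p$. Choose the embedding for which $\leg{\varepsilon}{p}=\leg{\ell}{p}$. Lemma~\ref{padic} then applies, and we take $A=p^j$ as before.

We need $n$ to be odd in \eqref{tr}. If both symbols are $-1$, then $m$ is not a square modulo $p$, so $n$ is odd. If both are $+1$, then $\varepsilon$ has odd order modulo $p^j$, so $n$ can be chosen odd.

\medskip
\emph{Third case: $\Nm\varepsilon=-1$ and $e=1$.} Choose a prime $q\equiv3\pmod4$ that is inert in $K$ and does not divide $a$. Frobenius gives $\varepsilon^q\equiv\varepsilon'\pmod q$, so
\begin{equation}\label{frob}
\varepsilon^{q+1}\equiv-1\pmod q .
\end{equation}
Put $Q=(q+1)\varphi(a)$, a multiple of $4$. Choose $\ell$ not dividing $Q\Delta$, with the further condition $\ell\equiv-1\pmod q$. Let $g$ be a primitive root modulo $\ell^2$. Choose a prime $p>q$ with
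\[
p\equiv-1\pmod{Q\Delta},\qquad
p\equiv\begin{cases}g\pmod{\ell^2}&\text{if }\ell\equiv3\pmod4,\\ g^2\pmod{\ell^2}&\text{if }\ell\equiv1\pmod4.\end{cases}
\]
Since $p\equiv3\pmod4$, quadratic reciprocity gives $\leg{\ell}{p}=1$ in both situations. As in the second case, we can choose the embedding in which $\varepsilon$ is a square. Lemma~\ref{padic}(2) applies.

If $\ell\equiv3\pmod4$, then $p$ generates $(\Z/m\Z)^\times$. If $\ell\equiv1\pmod4$, then $p$ generates the squares of this group, and
\[
\leg q\ell=\leg\ell q=\leg{-1}q=-1 .
\]
In both situations there is an integer $A>a$ of the form $p^j$ or $qp^j$ with $A\equiv a\pmod m$.

The order of $\varepsilon$ modulo $p^j$ divides $p^{j-1}(p-1)/2$, so it is prime to $2(q+1)$. We may therefore take $n\equiv q+1\pmod{2(q+1)}$ in \eqref{tr}. Then $\eta=\varepsilon^n$ has norm $1$. Moreover $\eta\equiv-1\pmod q$ by \eqref{frob}, and $m\equiv-1\pmod q$ because $i$ is odd. Hence $\Tr\eta\equiv m+m^{-1}$ holds modulo $q$ as well as modulo $p^j$, and so modulo $A$.
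\end{proof}

\section{Continued fractions of the form $[\overline{W,x,y}]$}\label{s4}

One letter can be ruled out by a congruence. Two letters are ruled out by a factorization, together with a constraint on inert prime factors.

\begin{prop}\label{no}
Let $q\geq5$ be a prime inert in $K$, let $u$ be a positive multiple of $q$, and put $a=2\Delta u^2$. Let $W$ be a word of odd length whose matrix has first row $(a,b)$, where
\[
\chi(b)=-1,\qquad b\not\equiv\pm1\pmod q .
\]
Then none of the words $W$, $(W,x)$, $(W,x,y)$ is a $K$-period.
\end{prop}

For each $u$, the Chinese remainder theorem provides such an integer $b<a$ prime to $a$. Property~\ref{props}(2) then provides $W$. So the proposition implies Theorem~\ref{sharp}.

\begin{proof}
Write $T_W=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, so that $bc=ad+1$.

The matrix $T_WT_x$ has determinant $1$ and trace $ax+b+c$. Modulo $q$, its discriminant is $(b+c)^2-4bc=(b-c)^2$. This is a nonzero square, since $c\equiv b^{-1}$ and $b\not\equiv\pm1$. If $(W,x)$ were a $K$-period, the discriminant would be $\Delta f^2$ with $f\in\Z$. This is impossible because $q$ is inert.

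Now let $x,y\geq0$. Since $T_0^2=I$, the choice $x=y=0$ covers the word $W$ itself. The matrix $T_WT_xT_y$ has determinant $-1$ and trace
\[
t=a(xy+1)+by+cx+d .
\]
Suppose that it has an eigenvalue $\eta\in K$. Then
\[
(ax+b)(ay+c)=at-a^2+1=-\Nm(a-\eta).
\]
Since $\Delta\mid a$, we have $\chi(ax+b)=-1$. So the positive integer $ax+b$ has an inert prime factor $r$, and $r\nmid a$.

An inert prime dividing $\Nm(a-\eta)$ divides $a-\eta$. Taking norms in $a\equiv\eta\pmod r$ gives $a^2\equiv-1\pmod r$. Therefore
\[
(a+1)^2\equiv2a=\Delta\,(2u)^2\pmod r .
\]
As $r\nmid2\Delta u$, this makes $\Delta$ a nonzero square modulo $r$, a contradiction.
\end{proof}

\section{Continued fractions of the form $[\overline{W,B,\tp W,C}]$}\label{s5}

Words of this shape are studied in \cite[\S5]{Mer}. The trace formula below is a case of the one found there.

\begin{proof}[Proof of Proposition~\ref{one}]
Put $v=\begin{pmatrix}2\\1\end{pmatrix}$ and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Direct multiplication gives
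\[
T_{(2,z,1,1)}=\begin{pmatrix}4z+4&2z+3\\2z+1&z+1\end{pmatrix}=(z+1)\,v\tp v+J .
\]
Let $W\in\{1,2\}^n$ with $n$ odd, and consider the word
\[
V=(W,\,2,1,1,1,\,\tp W,\,2,z,1,1).
\]
Its length $2n+8$ is even, and all its letters other than $z$ lie in $\{1,2\}$.

Put $w=T_Wv$ and $c=\tp v\,w>0$. Since $\det T_W=-1$, we have $T_WJ\tp{T_W}=-J$. The product of $J$ with a symmetric matrix has trace zero. Hence
\[
\Tr T_V=\Tr\bigl((2\,w\tp w-J)((z+1)\,v\tp v+J)\bigr)=2(z+1)c^2+2 .
\]
Take a large unit $\eta$ of norm $1$ with $\eta\equiv1\pmod{2c^2}$. The equation $2(z+1)c^2+2=\Tr\eta$ defines a positive integer $z$, and $V$ is then a $K$-period. Different words $W$ give different words after $z$ is deleted.
\end{proof}

\section{Examples}\label{s6}

\begin{ex}
The three periods of the introduction have determinant $1$ and traces $2702$, $322$ and $970$. Their fields are as stated, since
\[
2702^2-4=3\cdot1560^2,\qquad 322^2-4=5\cdot144^2,\qquad 970^2-4=6\cdot396^2 .
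\]
The general construction of Section~\ref{s3} gives much larger letters than these.
\end{ex}

\begin{ex}
The word $W=(1,1,1,1,1,1,1,2,1,2,2)$ has length $11$, and its matrix has first row $(490,207)$. We have $490=2\cdot5\cdot7^2$, $207\equiv2\pmod5$ and $207\equiv4\pmod7$. The prime $7$ is inert in $\Q[\sqrt5]$. By Proposition~\ref{no} and Theorem~\ref{main}, the least number of letters that close $W$ in $\Q[\sqrt5]$ is exactly three.
\end{ex}

\section{Invariant measures}\label{s7}

We recall the coding of the flow by continued fractions (see \cite{Se}). Let $\sigma$ be the shift on sequences $\omega=(a_i)_{i\in\Z}$ of positive integers, with the product topology. Put
\[
\alpha(\omega)=[0,a_1,a_2,\dots],\qquad \beta(\omega)=[0,a_0,a_{-1},\dots],\qquad
\tau(\omega)=-\log\bigl(\alpha(\omega)\beta(\sigma\omega)\bigr),
\]
and
\[
\Lambda_\omega=(1+\alpha\beta)^{-1/2}\bigl(\Z\,(\beta,-1)+\Z\,(1,\alpha)\bigr)\in X .
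\]
All of these depend continuously on $\omega$.

Write $\alpha_1=\alpha(\sigma\omega)$ and $\beta_1=\beta(\sigma\omega)$. The matrix $\operatorname{diag}(\beta_1,1/\alpha)$ sends $(1,\alpha)$ to $(\beta_1,1)$, and sends $a_1(1,\alpha)+(\beta,-1)$ to $(1,-\alpha_1)$. Hence
\begin{equation}\label{shift}
g_{\tau(\omega)}\Lambda_\omega=\operatorname{diag}(1,-1)\,\Lambda_{\sigma\omega}.
\end{equation}

For $f\in C_c(X)$, put
\[
F(\omega)=\int_0^{\tau(\omega)+\tau(\sigma\omega)}f(g_t\Lambda_\omega)\,dt .
\]
Let $V$ be a nonempty word of even length, and let $\overline V$ be its two-sided repetition. By \eqref{shift}, the orbit of $\Lambda_{\overline V}$ is closed, and
\[
\lambda_V(f)=\sum_{0\leq j<|V|/2}F(\sigma^{2j}\overline V)
\]
defines a positive multiple of its length measure. It is classical that every closed orbit arises in this way, and that its field is the one generated by $[\overline V]$.

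The next lemma says that one letter, however large, contributes a bounded amount.

\begin{lemma}\label{bounded}
The function $F$ is continuous and bounded.
\end{lemma}

\begin{proof}
Continuity is clear. Choose $0<r<1$ such that no lattice in the support of $f$ has a nonzero vector of supremum norm less than $r$.

Let $v=(1+\alpha\beta)^{-1/2}(1,\alpha)\in\Lambda_\omega$. Then $g_{\tau(\omega)}v=(1+\alpha_1\beta_1)^{-1/2}(\beta_1,1)$. The coordinates of $g_tv$ are monotone in $t$, so they lie in $(0,1)$ for $0\leq t\leq\tau(\omega)$. If $f(g_t\Lambda_\omega)\neq0$ for such a $t$, one of these coordinates lies in $[r,1]$. Each coordinate does so for a time at most $2\log(1/r)$.

By \eqref{shift}, the same argument applies to the rest of the interval of integration. Thus $|F|\leq8\log(1/r)\,\|f\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
In both settings, periodic measures are dense among invariant probability measures. For the flow, see \cite{CS,GWW}. The Gauss map is the one-sided shift on sequences of positive integers. For it, replace every letter $a$ by $\min(a,N)$, apply the result for a finite alphabet \cite{Pa}, and let $N\to\infty$. Both topologies are metrizable. It therefore suffices to approximate the measure of one periodic word $P$, which we may take of even length.

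By Theorem~\ref{main}, for each $k$ there is a $K$-period
\[
V_k=(P^k,1,x_k,y_k,z_k).
\]
Fix an integer $s$. With $O(s)$ exceptions, the positions $0\leq j<|V_k|$ have the property that $\sigma^j\overline{V_k}$ and $\sigma^j\overline P$ agree on $[-s,s]$.

Let $G$ be a bounded continuous function of the sequence. The orbit of $\overline P$ is finite. So at the nonexceptional positions, the difference $G(\sigma^j\overline{V_k})-G(\sigma^j\overline P)$ tends to zero as $s\to\infty$, uniformly in $j$ and $k$. The exceptional positions contribute $O(s\|G\|_\infty)$ in total. Letting $k\to\infty$ and then $s\to\infty$, we obtain
\[
\frac1k\sum_{0\leq j<|V_k|}\bigl|G(\sigma^j\overline{V_k})-G(\sigma^j\overline P)\bigr|\longrightarrow0 .
\]
Taking for $G$ a bounded continuous function of $\alpha(\omega)$ proves (1). Taking $G=F$, as Lemma~\ref{bounded} allows, gives $\lambda_{V_k}(f)/k\to\lambda_P(f)$ for every $f\in C_c(X)$. This proves (2).
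\end{proof}

\begin{rem}
The words of Section~\ref{s5} contain $W$ and $\tp W$ equally often, so they reach only measures that are symmetric under time reversal. Theorem~\ref{main} removes this restriction.
\end{rem}

\section{Continued fractions of the form $[\overline{P^{m_1}E_1\cdots P^{m_k}E_k}]$}\label{s8}

Let $L$ be a number field. For integers $x_0,\dots,x_n$ of $L$, not all zero, the height of the point $x=(x_0:\dots:x_n)$ is
\[
H_L(x)=\frac{\prod_{\iota:L\to\mathbb C}\max_i|\iota(x_i)|}{\Nm(x_0\mathcal O_L+\dots+x_n\mathcal O_L)} .
\]
We use the following consequence of the subspace theorem. It is \cite[Theorem~1]{Ev}, with $S$ the set of infinite places.

\begin{thm}[Evertse]\label{ev}
Fix $L$, $n\geq1$, $c>0$ and $0\leq d<1$. Only finitely many points $x\in\mathbb P^n(L)$ have coordinates $x_i\in\mathcal O_L$ such that $\sum_i x_i=0$, no nonempty proper subsum vanishes, and
\[
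\prod_i|\Nm_{L/\Q}(x_i)|\leq c\,H_L(x)^d .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
We may assume $\theta<2^{-k}$. Implied constants depend only on $P$ and $k$.

Let $\lambda,\lambda'$ be the eigenvalues of $T_P$. They are units of a real quadratic field $K_1\neq K$. Put $\delta=\lambda-\lambda'$ and $L=KK_1$, a field of degree $4$. For every $m\geq0$,
\[
\delta\,T_P^m=\lambda^m(T_P-\lambda'I)-\lambda'^m(T_P-\lambda I).
\]
Let $V$ be a $K$-period as in the statement, and let $\eta>1$ be the associated unit of $K$. Put $h=\size{E_1}\cdots\size{E_k}$. Expanding the trace of $T_V$ with the formula above gives
\begin{equation}\label{sum}
\delta^k\eta+\delta^k\eta'+\sum_{s=1}^{2^k}\beta_su_s=0 .
\end{equation}
Here each $u_s$ is a unit of $K_1$, and each $\beta_s$ is an integer of $K_1$ whose two conjugates are $O(h)$.

Take a minimal vanishing subsum of \eqref{sum} containing $\delta^k\eta$. It has no vanishing nonempty proper subsum. It also contains $\delta^k\eta'$, since otherwise $\eta$ would lie in $K\cap K_1=\Q$. Let $x$ be the projective point formed by its terms, with $x_0=\delta^k\eta$ and $x_1=\delta^k\eta'$.

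Every embedding of $L$ permutes $\eta$ and $\eta'$, and sends $\delta$ to $\pm\delta$. The ideal generated by the $x_i$ contains $\delta^k$, so its norm is at most $|\delta|^{4k}$. Therefore
\[
H_L(x)\geq\eta^4 .
\]
On the other hand, $|\Nm_{L/\Q}(\beta_su_s)|\ll h^4$ and $\size V\leq\Tr T_V\leq2\eta$. The hypothesis $h\leq\size V^{2^{-k}-\theta}$ now gives
\[
\prod_i|\Nm_{L/\Q}(x_i)|\ll h^{4\cdot2^k}\ll\eta^{4(1-2^k\theta)}\leq H_L(x)^{1-2^k\theta}.
\]
Apply Theorem~\ref{ev} for each $n\leq2^k+1$. It leaves finitely many possibilities for $x$. Since $|x_0/x_1|=\eta^2$, the unit $\eta$ is bounded. Hence $\size V$ is bounded, and only finitely many words $V$ occur.
\end{proof}

\end{document}
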